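\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\h}{\mathrm{h}^0}
\newcommand{\p}{\mathrm{p}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\qQ}{\mathrm{q}_{\QQ}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ct}{\operatorname{ct}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Set-up}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
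\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[Rationality criteria for $\QQ$-Fano threefolds]
{A short proof of the rationality criteria\\ for $\QQ$-Fano threefolds of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a computer-free proof of Prokhorov's rationality criteria for
$\QQ$-Fano threefolds of Fano index $\ge 2$. It rests on a superadditivity
property of $\h^0$, which follows from the orbifold Riemann--Roch formula.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{$\QQ$-Fano threefold} we mean a complex projective threefold $X$
of Picard number one with terminal $\QQ$-factorial singularities and with
$-K_X$ ample. Its Weil divisor class group $\Cl(X)$ is generated modulo
torsion by an ample divisor $A_X$, and the \textit{$\QQ$-Fano index} $\qQ(X)$
is defined by $-K_X\qq \qQ(X)A_X$. Following \cite{Pro24}, we write $\p_n(X)$
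for the largest value of $\h(X,\OOO_X(D))$ among Weil divisors $D\qq nA_X$.

Yu.~Prokhorov proved that $X$ is rational whenever $\qQ(X)\ge 8$ \cite{Pro22},
whereas T.~Okada found nonrational examples of indices $2$, $3$, $5$ and $7$
\cite{Oka19}. Our aim is to give a simpler proof of the following criteria,
which cover the smaller indices.

\begin{theorem}[{\cite{Pro24}}]
\label{thm:main}
A $\QQ$-Fano threefold $X$ with $\qQ(X)\ge2$ is rational in each of the
following cases:
\begin{enumerate}
\item\label{main:1}
$\p_1(X)\ge 4$, unless $X$ is Gorenstein with $\qQ(X)=2$ and $A_X^3\in\{2,3\}$;
\item\label{main:2}
$\qQ(X)\ge 3$ and $\p_1(X)\ge 3$;
\item\label{main:3}
$\qQ(X)\ge 4$ and $\p_1(X)\ge 2$;
\item\label{main:4}
$\qQ(X)\ge 5$ and $\p_2(X)\ge 2$, unless $X$ has type \cite[\#\,41422]{GRD},
that is, $\qQ(X)=5$, $\Cl(X)\simeq\ZZ$, $A_X^3=1/12$, and the basket of $X$ is
$(2,2,3,4)$;
\item\label{main:5}
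$\qQ(X)\ge 6$ and $\p_3(X)\ge 2$.
\end{enumerate}
\end{theorem}

The exception in \ref{main:1} is missing from the statement in the
introduction of \cite{Pro24}, but some exception is necessary: a smooth cubic
threefold has $\qQ=2$ and $\p_1=5$, and it is not rational \cite{CG72}. For
index $2$, what is proved in \cite[Proposition~8.1]{Pro24} is the case of
non-Gorenstein $X$, and \ref{main:1} contains that case.

Most of Theorem~\ref{thm:main} will be obtained from a single statement, which
is suited to descending induction on $\qQ(X)/n$.

\begin{theorem}
\label{thm:pencil}
Let $X$ be a nonrational $\QQ$-Fano threefold, and suppose that $\p_n(X)\ge 2$
for some $n<\qQ(X)/2$. Then $\Cl(X)\simeq\ZZ$, $\p_n(X)=2$, and
$(\qQ(X),n)=(3,1)$ or $(5,2)$. In the second case $X$ has type
\textup{\#\,41422}, $\p_1(X)=1$, and $\p_3(X)=3$.
\end{theorem}

The proof in \cite{Pro24} treats the indices one at a time. It uses
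computer-generated lists of numerical types, a separate study of threefolds
with torsion in $\Cl(X)$, the theorem on $\qQ(X)\ge 8$, and the
classifications of $\QQ$-Fano threefolds of large degree, of those carrying a
Cartier divisor of small degree, and of divisorial contractions. The sequel
\cite{Pro25} builds on Theorem~\ref{thm:main}, and we know of no other proof.

None of these ingredients is used here. We keep the Sarkisov link of
Alexeev~\cite{Ale94} and Corti~\cite{Cor95}, together with Prokhorov's idea of
applying the cases already settled to the target of the link. The lists are
replaced by the inequality
\[
\h(D_1+D_2)\ \ge\ \h(D_1)+\h(D_2),
\]
which holds for distinct prime divisors on $X$ such that $-K_X-D_1-D_2$ is
ample (Proposition~\ref{prop:key}). It is stronger by one than the bound given
by multiplying sections, and we have not found it in the literature. We apply
it to a member $M$ of a pencil and a divisor $F$ which the link contracts or
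turns into a multiple fiber. On the far side of the link $M+F$ moves only in a
pencil, while the inequality provides a third section. Torsion in $\Cl(X)$
needs no separate treatment. The results we quote are Reid's formula, the
existence of the link, and the general facts stated in
Section~\ref{sect:pre}.

\section{Preliminaries}
\label{sect:pre}

\subsection{Notation}
Throughout, $X$ is a $\QQ$-Fano threefold, $q:=\qQ(X)$, $A:=A_X$, and
$\p_j:=\p_j(X)$. Divisors are integral Weil divisors.
\begin{itemize}
\item
The \textit{degree} of a divisor $D$ on $X$ is the integer $\deg D$ such that
$D\qq(\deg D)A$.
\item
$\h(D)$ and $\chi(D)$ refer to the sheaf $\OOO_X(D)$. By Kawamata--Viehweg
vanishing they are equal when $\deg D>-q$.
\item
$\B(X)$ is the list of indices of the points in the basket of $X$.
\item
An \textit{extremal blowup} is a divisorial contraction $\tilde X\to X$ of
relative Picard number one with $\tilde X$ terminal and $\QQ$-factorial.
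\end{itemize}
The variety $X$ is rationally connected \cite{KMM92}. If $rK_X$ is Cartier,
then $rA^3\in\ZZ$. Indeed, by \ref{sing} below $rA$ is Cartier, so it is
linearly equivalent to a difference of surfaces lying in the smooth locus. The
least such $r$ and the number $-K_X^3$ are bounded independently of $X$
\cite{Kaw92a}. Hence $q$ is bounded as well.

\subsection{Singularities}
\label{sing}
The singularities of $X$ are isolated. Let $P\in X$ be a point of index $r$.
The local class group at $P$ is cyclic of order $r$ and is generated by $K_X$
\cite[\S5]{Kaw88}. So for a divisor $M$ there is a unique integer
$m_P=m_P(M)$ with $0\le m_P<r$ and $M\sim -m_PK_X$ near $P$.

Let $r>1$. Then some divisor $E_P$ with center $P$ has discrepancy $1/r$
\cite{Kaw92b}. The basket of $P$ is either $(r,\dots,r)$ or, for $r=4$,
$(4,2,\dots,2)$. It has one element only if $P$ is a cyclic quotient
singularity \cite[\S6]{Rei87}. In that case a weighted blowup of $P$ is an
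extremal blowup with discrepancy $1/r$ \cite{Kaw96}.

\begin{lemma}[{\cite[Lemma~4.2]{Pro10}}]
\label{lem:ct}
Let $\MMM\subset|M|$ be a linear system without fixed components. If a divisor
with center $P$ has discrepancy $\alpha$ and $\MMM$ has multiplicity $\beta$
along it, then $\beta\equiv m_P\alpha \pmod\ZZ$. If $m_P>0$, then the
canonical threshold satisfies $\ct(X,\MMM)\le 1/m_P$.
\end{lemma}

\begin{proof}
The congruence holds because $M+m_PK_X$ is Cartier at $P$. For $E_P$ it gives
$\beta\ge m_P/r$.
\end{proof}

\begin{lemma}[cf.\ {\cite[\S4]{Pro22}}]
\label{lem:mfs}
Let $g\colon Y\to Z$ be a Mori fiber space, where $Y$ is a rationally
connected nonrational threefold of Picard number two. Let $V\subset\Cl(Y)$ be
generated by the vertical prime divisors. Then $V$ has rank one, and
$\Cl(Y)/V\simeq\ZZ$ is generated by $-K_Y$. Moreover, either
\begin{enumerate}
\item
$Z\simeq\PP^1$ and the fibers of $g$ are irreducible, or
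\item
$Z$ is a Du Val del Pezzo surface of Picard number one, and
$g^*\colon\Cl(Z)\to V$ is an isomorphism preserving $\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base $Z$ is rational and has Picard number one. Since $g$ is extremal,
each vertical prime divisor is the support of the pull-back of a prime divisor
on $Z$. The group $\Cl(Y)/V\simeq\ZZ$ is the Picard group of the generic
fiber. If $-K_Y$ does not generate it, then this fiber is $\PP^1$, $\PP^2$, or
a quadric surface over $\CC(t)$, which has a point by Tsen's theorem. Then $Y$
is rational, a contradiction.

If $Z$ is a surface, it has Du Val singularities \cite[Theorem~1.2.7]{MP08},
so it is del Pezzo. Outside a finite subset of $Z$ the morphism $g$ is a conic
bundle with smooth total space and reduced fibers. This gives the claim about
$g^*$.
\end{proof}

\subsection{Del Pezzo surfaces}
\label{surf}
Let $Z$ be a Du Val del Pezzo surface of Picard number one, and let $H$ be an
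ample generator of $\Cl(Z)$ modulo torsion. Write $-K_Z\qq q_ZH$ and
$d:=-K_Z\cdot H$, so that $K_Z^2=q_Zd$. We have $(q_Z,d)=(3,3)$ for $\PP^2$
and $(4,2)$ for $\PP(1,1,2)$. For every other $Z$ the minimal resolution
contains a $(-1)$-curve and $K_Z^2\le 6$, so $d=1$ and $q_Z\le 6$. If
$K_Z^2\ge5$, then $\Cl(Z)$ is torsion free. For these facts see
\cite{HW81,MZ88}.

A general member of $|-K_Z|$ is an elliptic curve in the smooth locus.
Restricting an ample divisor $D$ to it and using $H^1(Z,K_Z+D)=0$, we get
\begin{equation}
\label{eq:surf}
\h(Z,D)=-K_Z\cdot D+\h(Z,K_Z+D).
\end{equation}

\section{Consequences of the Riemann--Roch formula}

\subsection{Reid's formula}
Let $Q$ be a basket point of type $\frac1r(1,-1,w)$. If $D\sim iK_X$ near the
point of $X$ to which $Q$ belongs, we call $x_Q(D):=-iw\in\ZZ/r$ the
\textit{weight} of $D$ at $Q$. It is additive in $D$. For $x\in\ZZ/r$ with
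representative $0\le \bar x\le r$ put
\[
\varphi_Q(x):=\frac{\bar x(r-\bar x)}{2r},\qquad \|x\|:=\min(\bar x,\,r-\bar x).
\]
Both functions are even. Reid's formula \cite[Theorem~10.2]{Rei87} reads
\[
\chi(D)=1+\tfrac1{12}D(D-K_X)(2D-K_X)+\tfrac1{12}D\cdot c_2(X)
+\sum_Q\ell_Q\bigl(x_Q(D)\bigr),
\]
where $\ell_Q\colon\ZZ/r\to\QQ$ is determined by $\ell_Q(0)=0$ and
\begin{equation}
\label{eq:local}
\ell_Q(x)-\ell_Q(x-w)=\frac{r^2-1}{12r}-\varphi_Q(x).
\end{equation}
By Serre duality $\chi(D)+\chi(-D)=\chi(D)-\chi(D+K_X)$. Expand the right-hand
side, and find the constant term by setting $D=0$. For $|\deg D|<q$ this gives
\begin{equation}
\label{eq:even}
\h(D)+\h(-D)=2-\tfrac12K_X\cdot D^2-\sum_Q\varphi_Q\bigl(x_Q(D)\bigr).
\end{equation}
This is the familiar Riemann--Roch formula of an anticanonical K3 surface,
although no such surface is needed. For multiples of $K_X$, relations like the
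following ones are used in \cite{CC08}.

\begin{lemma}
\label{lem:pair}
Let $D_1$, $D_2$ be divisors of positive degree with $\deg(D_1+D_2)<q$, and put
\[
\mu(D_1,D_2):=\sum_Q\min\bigl(\|x_Q(D_1)\|,\,\|x_Q(D_2)\|\bigr).
\]
Then, whether or not the $D_i$ are effective,
\begin{gather}
\label{eq:nonvan}
\h(D_1+D_2)\ge\h(D_1)+\h(D_2)-1,
\\
\label{eq:mu}
\mu(D_1,D_2)+\delta_1+\delta_2=\h(D_1+D_2)-\h(D_1)-\h(D_2)+2,
\end{gather}
where $\delta_1:=\h(D_1)-\h(D_1-D_2)-1$ and $\delta_2:=\h(D_2)-\h(D_2-D_1)-1$.
\end{lemma}

\begin{proof}
For $\varphi=\varphi_Q$ we have
\[
\varphi(x)+\varphi(y)-\varphi(x+y)\ge0,\qquad
2\varphi(x)+2\varphi(y)-\varphi(x+y)-\varphi(x-y)=\min(\|x\|,\|y\|).
\]
For the first relation we may assume that $\bar x+\bar y\le r$, after changing
both signs. The left-hand side is then $\bar x\bar y/r$. For the second we may
assume that $\bar y\le\bar x\le r/2$, and then the quadratic terms cancel. Now
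apply \eqref{eq:even} to $D_1$, $D_2$, $D_1\pm D_2$, and use
$-K_X\cdot D_1\cdot D_2>0$.
\end{proof}

\begin{proposition}
\label{prop:key}
If $D_1$, $D_2$ are distinct prime divisors with $\deg(D_1+D_2)<q$, then
\[
\h(D_1+D_2)\ge\h(D_1)+\h(D_2).
\]
\end{proposition}

\begin{proof}
The section defining $D_1$ does not vanish on $D_2$, so $\delta_1\ge0$.
Likewise $\delta_2\ge0$. By \eqref{eq:mu} we must show that
$\mu+\delta_1+\delta_2\ge2$, where $\mu=\mu(D_1,D_2)$. So we may assume that
$\mu\le1$. By vanishing and Reid's formula,
\begin{align*}
\delta_1-1&=\bigl[\chi(D_1)-2\chi(0)+\chi(-D_1)\bigr]
-\bigl[\chi(D_1-D_2)-2\chi(-D_2)+\chi(-D_1-D_2)\bigr]
\\
&=D_1^2\cdot D_2+\sum_Q\theta_Q,
\end{align*}
where $\theta_Q$ is the same combination of values of $\ell_Q$. It is zero if
$D_1$ or $D_2$ has weight $0$ at $Q$. Hence $\mu=0$ implies $\delta_1>1$, as
required.

Let $\mu=1$. Then both weights are nonzero at exactly one point $Q$, and by
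symmetry we may assume that $x_Q(D_1)=\pm1$. Thus
\[
\theta_Q=\gamma(0)-\gamma\bigl(-x_Q(D_2)\bigr),\qquad\text{where}\quad
\gamma(x):=\ell_Q(x+1)-2\ell_Q(x)+\ell_Q(x-1).
\]
The second difference of $\varphi_Q$ equals $-1/r$ at every $x\ne0$. So
\eqref{eq:local} gives $\gamma(x)-\gamma(x-w)=1/r$ for $x\neq0$, that is,
$\gamma(jw)=\gamma(0)+j/r$ for $0\le j<r$. Since $w$ generates $\ZZ/r$, we
obtain $\theta_Q>-1$. Therefore $\delta_1>0$.
\end{proof}

\begin{lemma}
\label{lem:canonical}
Let $M$ be a divisor of degree $n>0$ with $m_P(M)\le1$ for all $P\in X$. If
$0<\deg D<q-n$, then
\[
\h(D)-\h(D-M)=n(q-n)A^3\cdot\deg D.
\]
\end{lemma}

\begin{proof}
Each weight of $M$ is $0$ or $w$. By \eqref{eq:local} the basket contributes
an even function of $D$ to $\chi(D)-\chi(D-M)$. The other terms add up to
$\frac12M\cdot D\cdot(D-K_X-M)$ plus a constant. Subtract the same expression
for $-D$, and note that $\chi(-D)=\chi(-D-M)=0$.
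\end{proof}

\subsection{The torsion free case}
\label{free}
Suppose that $\Cl(X)=\ZZ A$ and $q\ge5$. At a basket point $Q$ of index $r$
put $b:=\|x_Q(A)\|$. As $-K_X\sim qA$, both $q$ and $b$ are prime to $r$.
Formula \eqref{eq:mu} for the pairs $(A,A)$, $(A,2A)$, $(2A,2A)$ and formula
\eqref{eq:even} for $A$ become
\begin{equation}
\label{eq:basket}
\begin{aligned}
\textstyle\sum b&=6-4\p_1+\p_2,&\qquad
\textstyle\sum\min(b,\,r-2b)&=4-\p_1-2\p_2+\p_3,
\\
\textstyle\sum\min(2b,\,r-2b)&=6-4\p_2+\p_4,&
qA^3&=2\p_1-4+\textstyle\sum b(r-b)/r.
\end{aligned}
\end{equation}
The denominator of $A^3$ is prime to $q$, so the numerator of $qA^3$ is
divisible by $q$.

\section{The Sarkisov link}

\begin{setup}
\label{setup}
From now on $X$ is not rational. Let $n$ be the least integer with $\p_n\ge2$,
and let $M$ be a divisor of degree $n$ with $\h(M)=\p_n$. We assume that
$\lambda:=q/n\ge2$.

It suffices to prove Theorem~\ref{thm:pencil} for this $n$, since the
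conclusion $q=2n+1$ leaves room for no other. As $q$ is bounded, $\lambda$
takes finitely many values. So we may assume by induction that
\textit{Theorem~\ref{thm:pencil} holds for all threefolds with a larger value
of $\lambda$.}

Let $\MMM\subset|M|$ be a linear system of positive dimension. By the
minimality of $n$ and Bertini's theorem its general member is prime, and we
take $M$ to be such a member. We require that $c:=\ct(X,\MMM)\le1$. Every
pencil satisfies this, because it has a base curve.

There exists an extremal blowup $f$ which is crepant for $K_X+c\MMM$. Since
$-(K_X+c\MMM)$ is ample, every such $f$ extends to a Sarkisov link
\[
\xymatrix@R=14pt{
&\tilde X\ar[dl]_f\ar@{-->}[r]&\bar X\ar[dr]^{g}
\\
X&&&Z
}
\]
(see \cite[Proposition~2.10, \S5]{Cor95}, \cite[\S4]{Ale94},
\cite[\S4]{Pro10}). Here $\bar X$ is terminal and $\QQ$-factorial, and the
dashed map is an isomorphism in codimension one. We use this map to identify
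divisors on $\tilde X$ and $\bar X$. Let $E$ be the $f$-exceptional divisor.
Then either $g$ is a Mori fiber space with $\dim Z>0$, or $Z$ is a $\QQ$-Fano
threefold and $g$ contracts a prime divisor $F\ne E$. In the first case let
$V\subset\Cl(\bar X)$ be as in Lemma~\ref{lem:mfs}. In the second put
$V:=\ZZ F$.

For $D\in\Cl(\bar X)$ put $\deg D:=\deg f_*D$, and define $\nu(D)\in\QQ$ by
\[
D\qq f^*f_*D-\nu(D)E.
\]
The function $\nu$ is additive, $\nu(E)=-1$, and $\nu\ge0$ on all other prime
divisors. If $f(E)$ is a point of index $r$, then $r\nu$ has integer values.
With $\tilde M$ the proper transform of $M$, put
\[
\alpha:=\nu(-K_{\tilde X}),\qquad\beta:=\nu(\tilde M),\qquad
\Theta:=-K_{\tilde X}-2\tilde M.
\]
Then $0<\alpha=c\beta\le\beta$. Finally,
\begin{equation}
\label{eq:lift}
\h(\bar X,D)\le\h(f_*D),\quad\text{with equality if $\nu(D)<1$.}
\end{equation}
Indeed, if $\operatorname{div}(u)+f_*D\ge0$ for a rational function $u$, then
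the coefficient of $E$ in $\operatorname{div}(u)+D$ is an integer
$\ge-\nu(D)$.
\end{setup}

\begin{lemma}
\label{lem:link}
\begin{enumerate}
\item\label{link:fib}
If $g$ is a fibration, then $\tilde M\in V$.
\item\label{link:bir}
If $g$ is birational, then $\lambda<3$, $\h(Z,g_*\tilde M)=2$, and
$\tilde M\sim s\Theta+iF$, where $s\in\{1,2\}$, $\qQ(Z)=2s+1$, and $i\ge1$.
\item\label{link:eq}
In both cases $\Cl(\bar X)=\ZZ\Theta\oplus V$, and $E\sim e\Theta-W$ with
$e\ge1$ and $W\in V$. We have
\begin{equation}
\label{eq:link}
e(2\beta-\alpha)+\nu(W)=1,
\end{equation}
where $\nu(W)>0$ if $\lambda>2$, and $\nu(W)=0$ if $\lambda=2$.
\item\label{link:beta}
Either $\lambda=2$ and $\alpha=\beta=1$, or $\beta<1$. In the latter case
$f(E)$ is a point $P$, and $c=1/m_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the relation
$-K_{\bar X}\qq\lambda\tilde M+(\lambda\beta-\alpha)E$, in which
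$\lambda\beta-\alpha>0$.

Let $g$ be a fibration. In $\Cl(\bar X)/V\simeq\ZZ$ the class of $-K_{\bar X}$
is $1$, and effective divisors are nonnegative. As $\lambda>1$, the class of
$\tilde M$ is $0$. So the class of $\Theta$ is $1$ and that of $E$ is
positive.

Let $g$ be birational, and let $s$ be the degree of $g_*\tilde M$ on $Z$. The
relation gives $\qQ(Z)/s>\lambda$. So Theorem~\ref{thm:pencil} applies to $Z$.
It shows that $s\le2$, $\qQ(Z)=2s+1$, $\h(Z,g_*\tilde M)=2$, and that
$g_*\Theta$ is the ample generator of $\Cl(Z)=\Cl(\bar X)/V\simeq\ZZ$.
Applying $\nu$ to $\tilde M\sim s\Theta+iF$ we get
$i\nu(F)=\beta+s(2\beta-\alpha)>0$. Hence $i$ and $\nu(F)$ are positive.

In both cases $\nu$ is therefore a positive multiple of $\deg$ on the rank one
group $V$. Applying $\deg$ and $\nu$ to $E\sim e\Theta-W$ gives
$\deg W=e(q-2n)$ and \eqref{eq:link}. This proves
\ref{link:fib}--\ref{link:eq}.

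The alternative in \ref{link:beta} follows from \eqref{eq:link} and
$\beta\le2\beta-\alpha$. If $\beta<1$, then $\beta\notin\ZZ$, so $f(E)$ is a
point $P$ at which $M$ is not Cartier. By Lemma~\ref{lem:ct} we have
$0<m_P\alpha\le\beta<1$ and $\beta\equiv m_P\alpha\pmod\ZZ$. Thus
$\beta=m_P\alpha$.
\end{proof}

If $Z\simeq\PP^1$, then $\tilde M$ is a fiber of $g$, since it is prime,
vertical and mobile. Proposition~\ref{prop:key} now has the following
consequence.

\begin{lemma}
\label{lem:F}
Let $F$ be the $g$-exceptional divisor or, when $Z\simeq\PP^1$, the support of
a multiple fiber. If $n+\deg F<q$, then $\beta+\nu(F)\ge1$.
\end{lemma}

\begin{proof}
In the first case $\h(\bar X,\tilde M+F)\le\h(Z,g_*\tilde M)=2$. In the second
$\h(\bar X,\tilde M+F)=\h(\PP^1,\OOO(1))=2$. But $\h(M+f_*F)\ge3$ by
Proposition~\ref{prop:key}. Now use \eqref{eq:lift}.
\end{proof}

\section{Case $\qQ(X)\ge3$}
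\label{sect:3}

In this section we work in Set-up~\ref{setup} and assume that
\textit{either $\lambda>2$ or $(q,n)=(6,3)$}.

\begin{lemma}
\label{lem:c}
We have $\beta<1$, so $\h(M)=\h(\bar X,\tilde M)$. Moreover, either
$c\le1/2$, or every divisor class of degree $1$ on $X$ is effective. The
inequality $c\le1/2$ does hold if $n\ge3$, and also if $n=\h(M)=2$.
\end{lemma}

\begin{proof}
If $c<1$, then $\beta<1$ and $c\le 1/2$ by
Lemma~\ref{lem:link}\ref{link:beta}. Suppose that $c=1$. Then $m_P\le1$ for
all $P$, so Lemma~\ref{lem:canonical} applies. As $q-n\ge2$, it shows that all
classes of degree $1$ are effective and that $n(q-n)A^3$ is a positive
integer. If $n\ge2$, then $q-n\ge3$, and we get $\h(D)\ge2+\h(D-M)$ for all
$D$ of degree $2$. This forces $n=2$ and $\h(M)\ge3$. In particular
$(q,n)\neq(6,3)$, so $\lambda>2$ and again $\beta<1$.
\end{proof}

\begin{lemma}
\label{lem:e}
If $g$ is a fibration, then $e=1$, the map $f_*\colon V\to\Cl(X)$ is an
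isomorphism, and $\nu(D)=\deg D/(q-cn)$ for $D\in V$.
\end{lemma}

\begin{proof}
Let $\varepsilon(D)$ be the class of $D$ in $\Cl(\bar X)/V\simeq\ZZ$. From
$(q-cn)f^*A\qq-K_{\tilde X}-c\tilde M$ we get
\[
\varepsilon(D)+e\,\nu(D)=\frac{\deg D}{q-cn}.
\]
Thus every effective divisor on $X$ of degree $<q-cn$ has vertical proper
transform, and its class lies in $f_*V$.

If $c\le1/2$, then $n+1<q-cn$. All classes of degree $n+1$ are effective, by
\eqref{eq:nonvan} with $D_1=M$. Together with $M$ they generate $\Cl(X)$. If
$c>1/2$, then all classes of degree $1<q-cn$ are effective by
Lemma~\ref{lem:c}, and they too generate $\Cl(X)$. So the group
$\Cl(X)/f_*V\simeq\ZZ/e$ is trivial. The remaining claims follow, since
$\Cl(X)=(\ZZ\Theta\oplus V)/\ZZ(\Theta-W)$.
\end{proof}

We now go through the three possibilities for $\dim Z$.

\begin{proposition}
\label{prop:dim3}
If $\lambda>2$, then $g$ is not birational.
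\end{proposition}

\begin{proof}
Otherwise $2<\lambda<3$ and $\h(M)=2$. So $n\ge2$, and $\alpha<\beta$ by
Lemma~\ref{lem:c}. Since $W$ is a positive multiple of $F$, the relation
\eqref{eq:link} gives
\[
\beta+\nu(F)<e(2\beta-\alpha)+\nu(W)=1.
\]
Also $\deg F\le n<q-n$, because $\tilde M\sim s\Theta+iF$. This contradicts
Lemma~\ref{lem:F}.
\end{proof}

\begin{proposition}
\label{prop:dim1}
If $Z\simeq\PP^1$, then $\Cl(X)\simeq\ZZ$, $\h(M)=2$, and $(q,n)=(3,1)$.
\end{proposition}

\begin{proof}
As $\tilde M$ is a fiber, $\h(M)=2$. Suppose that $kF$ is a fiber with
$k\ge2$. Then $k$ divides $n$, so $c\le1/2$ by Lemma~\ref{lem:c}. Both for
$\lambda>2$ and for $(q,n)=(6,3)$ we get
\[
n+\deg F=n+n/k<q-n/2\le q-cn.
\]
By Lemma~\ref{lem:e} this means that $\beta+\nu(F)<1$, contrary to
Lemma~\ref{lem:F}.

Hence $V=\ZZ\tilde M$, so $\Cl(X)=\ZZ M$ and $n=1$. Proposition~\ref{prop:key}
for two members of $\MMM$ gives $\h(2M)\ge4$, while
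$\h(\bar X,2\tilde M)=3$. By \eqref{eq:lift} we have $1\le2\beta=2/(q-c)$, so
$q=3$.
\end{proof}

\begin{proposition}
\label{prop:dim2}
If $Z$ is a surface, then $\Cl(X)\simeq\ZZ$, $\h(M)=2$, and $(q,n)=(3,1)$ or
$(5,2)$. In the second case $(q_Z,d)=(6,1)$, in the notation of
\textup{\ref{surf}}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:e} gives $\Cl(Z)\simeq V\simeq\Cl(X)$ and $\deg g^*H=1$. The
class $-K_{\bar X}-E=2\tilde M+W$ lies in $V$ and has degree $q$, so
$K_{\bar X}+E\qq-q\,g^*H$.

Since $e=1$, the surface $E$ has degree $2$ over $Z$. Remove finitely many
points from $Z$, and their preimages from $\bar X$, so that both varieties
become smooth and $E$ becomes finite over $Z$. Then $E$ is a flat double cover
$z^2=u$, where $0\ne u\in H^0(Z,2R)$ for some $R\in\Cl(Z)$. Its dualizing
sheaf is the pull-back of $K_Z+R$. By adjunction $K_Z+R\qq-qH$, that is,
$R\qq(q_Z-q)H$. Hence $q\le q_Z$. Moreover, $R\not\sim0$, because otherwise
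$u$ is constant and $E$ is reducible.

By \eqref{eq:surf} and \eqref{eq:lift} we now have $\h(M)=nd$ and
$\p_2\ge2d$. So $n\le2$ and $q\ge2n+1$. It follows that
$K_Z^2=q_Zd\ge2nd+d\ge5$. Thus $\Cl(Z)$ is torsion free, and $R\not\sim0$
gives
\[
2n<q<q_Z.
\]
If $n=1$, then $d\ge2$ and $q_Z\ge4$, so $(q_Z,d)=(4,2)$ and $q=3$. If $n=2$,
then $q_Z\ge6$, so $(q_Z,d)=(6,1)$ and $q=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pencil}}]
By Propositions~\ref{prop:dim3}--\ref{prop:dim2} it only remains to find the
invariants of $X$ when $(q,n)=(5,2)$. In this case, for every choice of $f$,
the base $Z$ is a surface with $\h(Z,jH)=j$ for $1\le j\le5$. By
Lemmas~\ref{lem:link}\ref{link:beta}, \ref{lem:c} and~\ref{lem:e}, the center
$f(E)$ is a point $P$, and
\[
c=1/m,\qquad m=m_P\ge2,\qquad \nu(g^*H)=\frac m{5m-2}\le\frac14 .
\]
So \eqref{eq:lift} gives $(\p_1,\p_2,\p_3)=(1,2,3)$, and \eqref{eq:basket}
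yields
\[
\textstyle\sum b=4,\qquad\sum\min(b,\,r-2b)=2,\qquad5A^3=2-\sum b^2/r.
\]
The index of $P$ is divisible by the denominator of $m/(5m-2)$.

Suppose that $m\ge3$. Then this denominator is at least $9$. Also
$\nu(4g^*H)<1$, so $\p_4=4$ and $\sum\min(2b,\,r-2b)=2$. Comparing this term
by term with the second sum above, we see that $r-2b\le b$ at every basket
point. Hence $\sum(r-2b)=2$ and $\sum r=10$. So the basket is a single point
with $(r,b)=(10,4)$, contrary to $\gcd(r,b)=1$.

Therefore $m=2$, the index of $P$ is divisible by $4$, and
$\alpha=c\beta=1/4$. Every point $P'\in X$ has $m_{P'}\le2$, and its index
divides $5m_{P'}-2$. So all indices in the basket belong to $\{2,3,4,8\}$, and
the first two sums leave the following possibilities:
\begin{itemize}
\item
$\B(X)=(2,8)$, with $b=3$ at the point of index $8$, and $5A^3=3/8$;
\item
$\B(X)=(2,2,r',r)$, with $r'\in\{3,4,8\}$, $r\in\{4,8\}$, and
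$5A^3=1-1/r'-1/r$.
\end{itemize}
The numerator of $5A^3$ is divisible by $5$ only for $(2,2,3,4)$ and
$(2,2,4,8)$. In the latter case $X$ has a cyclic quotient point $P'$ of index
$8$ with $m_{P'}=2$. By Lemma~\ref{lem:ct} its weighted blowup is crepant for
$K_X+\frac12\MMM$, so it can be chosen as $f$. This gives $\alpha=1/8$, a
contradiction. Hence $\B(X)=(2,2,3,4)$ and $A^3=1/12$.
\end{proof}

\section{$\QQ$-Fano threefolds of indices $6$ and $2$}

Theorem~\ref{thm:pencil} is now proved, so the inductive hypothesis in
Set-up~\ref{setup} always holds. Two cases with $\lambda=2$ remain.

\begin{proposition}
\label{prop:6}
If $\qQ(X)=6$ and $\p_3(X)\ge2$, then $X$ is rational.
\end{proposition}

\begin{proof}
Suppose not. Then $n=3$ by Theorem~\ref{thm:pencil}, and $g$ is birational by
Propositions~\ref{prop:dim1} and~\ref{prop:dim2}. In Lemma~\ref{lem:link} we
have $W=0$ and $\deg\Theta=0$. Hence $\deg F=1$ and
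$\tilde M\sim s\Theta+3F$. By Lemma~\ref{lem:c} the center $f(E)$ is a point
$P$ and $c=1/m_P\le1/2$. So \eqref{eq:link} gives $e\beta=1/(2-c)\le2/3$, and
$3\nu(F)=\beta+s/e$. By Lemma~\ref{lem:F},
\[
1\le\beta+\nu(F)=\frac{4e\beta+s}{3e}\le\frac{14}{9e}.
\]
Thus $e=1$, $E\sim\Theta$, and $\Cl(X)\simeq\ZZ$ is generated by $f_*F$. In
particular, $(\p_1,\p_2,\p_3)=(1,1,2)$.

As $-K_X\sim2M$, the index $r_P$ of $P$ divides $2m_P-1$. Since
$(2m_P-1)\alpha=1$ and $r_P\alpha\in\ZZ$, we get $r_P\alpha=1$. Applying
$r_P\nu$ to $-K_{\tilde X}\sim(2s+1)E+6F$ now gives
$1\equiv-(2s+1)r_P\pmod6$. So $s=2$. Then $\nu(F)=(\beta+2)/3<1$ and
$\nu(4F+3E)<1$. By \eqref{eq:lift} and Theorem~\ref{thm:pencil} for $Z$,
\[
\p_4=\h(\bar X,4F+3E)\le\p_3(Z)=3.
\]
Now \eqref{eq:basket} reads
\[
\textstyle\sum b=\sum\min(b,\,r-2b)=3,\qquad\sum\min(2b,\,r-2b)\le5,\qquad
6A^3=1-\sum b^2/r.
\]
So some basket point has $3b\le r<4b$. As $r$ is prime to $6$, this point has
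$(r,b)=(11,3)$ or $(7,2)$. Accordingly $6A^3$ equals $2/11$ or $3/7-1/r'$,
where $r'$ is the index of the remaining point. Neither numerator is divisible
by $3$, which contradicts \ref{free}.
\end{proof}

\begin{proposition}
\label{prop:2}
If $\qQ(X)=2$, $\p_1(X)\ge4$, and $X$ is not rational, then $X$ is Gorenstein
and $A_X^3\in\{2,3\}$.
\end{proposition}

\begin{proof}
Here $n=1$. For any $\MMM$ and $f$ as in Set-up~\ref{setup} we have
$\h(\bar X,\tilde M)\le3$. Indeed, this number is $2$ if $\dim Z\ne2$. If $Z$
is a surface, then $\tilde M\sim g^*D$ with $D\qq H$, because
$\deg\tilde M=1$, and the bound follows from \ref{surf}. Since $\h(M)\ge4$,
we conclude from \eqref{eq:lift} and Lemma~\ref{lem:link}\ref{link:beta} that
\begin{equation}
\label{eq:two}
\MMM\ne|M|\quad\text{and}\quad\alpha=\beta=c=1
\qquad\text{for all such $\MMM$ and $f$.}
\end{equation}
In particular $\ct(X,|M|)>1$, so $M$ is Cartier by Lemma~\ref{lem:ct}. If $X$
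had a point $P$ of index $r>1$, then a pencil of members of $|M|$ through $P$
would have multiplicity $\ge1$ along $E_P$. This would give $c\le1/r$,
contrary to \eqref{eq:two}. So $X$ is Gorenstein, and $\h(M)=A^3+2$ by
\eqref{eq:even}.

If $\h(M)\ge6$, then there is a pencil in $|M|$ whose members are singular at
a given smooth point. It has $c=1$ by \eqref{eq:two}, so the blowup of this
point is crepant. But this blowup has $\alpha=2$, again contrary to
\eqref{eq:two}. Hence $4\le A^3+2\le5$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The assertions \ref{main:2}, \ref{main:3} and \ref{main:4} follow from
Theorem~\ref{thm:pencil}. So do \ref{main:5} for $\qQ(X)\ge7$ and \ref{main:1}
for $\qQ(X)\ge3$. The two remaining cases are Propositions~\ref{prop:6}
and~\ref{prop:2}.
\end{proof}

\end{document}
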